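\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\kh}{\kappa_H}
\newcommand{\kg}{\kappa_G}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{The sharp range of rigidities for multiphase membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiphase Canham--Helfrich energy with line tension on finite families of axisymmetric vesicles with prescribed phase areas and volume. We prove that a minimizer exists for all line tensions and all constraints if and only if each phase satisfies either $-2\kh<\kg\le0$, or $\kg=-2\kh$ and $H_0=0$. We also determine exactly when the infimum is finite. Every minimizer has finitely many interfaces and is piecewise real-analytic, including on the axis. Without symmetry, among branched immersions of bounded genus, the range $-2\kh<\kg\le 0$ is necessary and sufficient for existence with arbitrary spontaneous curvatures.
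\end{abstract}

\noindent\textbf{Keywords:} Helfrich functional, multicomponent vesicle, Gaussian rigidity, existence, regularity.
\medskip

\noindent\textbf{AMS subject classification:} 49Q10, 49J45 (49N60, 53A05, 92C10).

\section{Introduction and main results}

A membrane made of several kinds of lipids can demix into domains with different elastic properties. In the model of J\"ulicher and Lipowsky \cite{JL}, a closed surface $\Sigma$ with a phase distribution $\vfi:\Sigma\to\{1,\dots,N\}$ has the energy
\begin{equation}\label{eq:F}
\F(\Sigma,\vfi)=\int_\Sigma\Big(\frac{\kh^\vfi}{2}(H-H_0^\vfi)^2+\kg^\vfi K\Big)dS+\sigma|\Gamma| .
\end{equation}
Here $H=k_1+k_2$ and $K=k_1k_2$, where $k_1,k_2$ are the principal curvatures, and $|\Gamma|$ is the length of the interfaces. The area of each phase and the enclosed volume are prescribed.

Choksi, Morandotti and Veneroni \cite{CMV}, building on \cite{CV}, proved that for two phases a minimizer exists among finite families of axisymmetric surfaces if $\kg^i/\kh^i\in(-2,0)$. Independently, Helmers \cite{Helmers} obtained axisymmetric minimizers by a phase-field approximation, under a standing assumption which reads $\kg^i/\kh^i\in(-1,0]$ in our notation. In both works the energy controls $\int(k_1^2+k_2^2)\,dS$, and the interfaces of the minimizer are allowed to accumulate at the axis. Without symmetry, Brazda, Lussardi and Stefanelli \cite{BLS} found varifold minimizers for $\kg^i/\kh^i\in(-6/5,0)$. For existence and regularity in the case of one phase see \cite{Eichmann,MS,Metsch}.

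We replace these sufficient conditions by a necessary and sufficient one, describe what happens when it fails, and show that minimizers are classical solutions.

\subsection{Axisymmetric vesicles with $N$ phases}

The admissible configurations are those of \cite{CMV}, with any number $N\ge2$ of phases.

\paragraph{i) Surfaces.} An \emph{admissible surface} is obtained by rotating about the $z$-axis a unit speed curve $\gamma=(r,z):[0,L]\to\R^2$ with $r>0$ in $(0,L)$ and $r(0)=r(L)=0$. We write $\gamma'=(\cos\theta,\sin\theta)$, so that
\[
k_1=\theta',\qquad k_2=\frac{\sin\theta}{r},\qquad dS=2\pi r\,ds,\qquad \Vol=\frac12\int r\sin\theta\,dS ,
\]
and we require $\theta\in H^1_\loc(0,L)$ and $k_1,k_2\in L^2(dS)$. (If $k_1\in L^2$ and $k_2\notin L^2$, the energy is $+\infty$.) Self-intersections and both orientations are allowed, and the volume is signed.

\paragraph{ii) Phases.} A phase distribution is a function $\vfi:(0,L)\to\{1,\dots,N\}$ whose jump set $J$ is locally finite in $(0,L)$. Thus $|\Gamma|=2\pi\sum_{s\in J}r(s)$. The components of $(0,L)\setminus J$ are called \emph{bands}.

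Let $\omega(a):=a^{3/2}/(6\sqrt\pi)$ be the volume of the round sphere of area $a$. By \emph{data} we mean numbers
\[
\sigma>0,\qquad A_1,\dots,A_N>0,\qquad 0<V<\omega(A),\quad\text{where } A:=A_1+\dots+A_N .
\]

\begin{defi}
$\cS$ is the set of finite families $S$ of admissible surfaces with phase distributions, such that phase $i$ has total area $A_i$ and the total volume is $V$. The energy $\F(S)$ is the sum of the energies of the components, and $S$ is \emph{connected} if it has one component. We call $S$ \emph{regular} if it has finitely many interfaces, its components are $C^{1,1}$ immersed spheres, and each band generates a surface which is real-analytic up to its boundary and across the axis.
\end{defi}

\paragraph{iii) Parameters.} We assume only that $\kh^i>0$ and $\kg^i,H_0^i\in\R$. For $c\in\R$, let $\F_c$ be the functional \eqref{eq:F} with each $\kg^i$ replaced by $\kg^i-c$, and consider the condition
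\begin{equation}\tag{$C_c$}
\text{for every $i$:}\qquad \kg^i\le c\le \kg^i+2\kh^i,\qquad\text{and}\quad H_0^i=0\ \text{ if }\ c=\kg^i+2\kh^i .
\end{equation}
We also set $G:=\max\{0,\kg^1,\dots,\kg^N\}$.

\paragraph{iv) Main results.}

\begin{theo}\label{th:main}
The problem $\min_{\cS}\F$ has a solution for all data if and only if $(C_0)$ holds, that is, if and only if each phase satisfies
\[
-2\kh^i<\kg^i\le0,\qquad\text{or}\qquad \kg^i=-2\kh^i\ \text{ and }\ H_0^i=0 .
\]
For any parameters and data, every minimizer is regular.
\end{theo}

The next theorem describes the remaining parameters. It involves the countable set
\[
\mathcal N:=\Big\{\sum_{i=1}^N\e_i\,\omega(A_i)/\sqrt{n_i}\ :\ \e_i=\pm1,\ n_i=1,2,\dots\Big\}.
\]

\begin{theo}\label{th:outside}
If $(C_G)$ fails, then $\inf_\cS\F=-\infty$ for all data. If $(C_G)$ holds and $G>0$, then:
\begin{itemize}
\item[(a)] $\inf_\cS\F=4\pi G+\min_\cS\F_G$, and the minimizers of $\F$ are exactly the connected minimizers of $\F_G$.
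\item[(b)] If $V<\sum_i\omega(A_i)$ and $V\notin\mathcal N$, the infimum is not attained for any sufficiently large $\sigma$.
\item[(c)] If $G<\kg^i+2\kh^i$ for all $i$, then, given $\sigma$ and the $A_i$, the infimum is attained for all $V$ sufficiently close to $\omega(A)$.
\end{itemize}
\end{theo}

The range of rigidities is not an effect of the symmetry. For an integer $g\ge0$, let $\cS_g$ be the class of finite families of $W^{2,2}$ branched conformal immersions of total genus at most $g$, with phases of finite perimeter, which satisfy the same constraints. The precise definition is in Section~\ref{sec:nosym}.

\begin{theo}\label{th:nosym}
For any $g$ and any data, $\inf_{\cS_g}\F>-\infty$ if and only if $(C_G)$ holds. The infimum is attained for all data and all $H_0^1,\dots,H_0^N$ if and only if $\kg^i/\kh^i\in(-2,0]$ for every $i$.
\end{theo}

\subsection{Structure of the proof and plan of the paper}

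Under $(C_0)$ the energy need not control the curvature or the number of components. Spheres of a phase with $\kg^i=-2\kh^i$ cost nothing, and neither do small catenoidal necks of a phase with $\kg^i=0$. We therefore parametrize a whole family by area, and minimize in a larger class where any behaviour at the axis is allowed. Cutting and capping with pieces of spheres then shows that the minimum is attained in $\cS$, with finitely many interfaces.

For $G>0$ we need two opposite constructions. The first joins components at no cost in $\F_G$. The second closes a hole in a band at a cost \emph{linear} in its radius, so that a large line tension disconnects the minimizers of $\F_G$.

Section~\ref{sec:prelim} collects geometric facts, and Section~\ref{sec:exist} proves existence and regularity. Section~\ref{sec:conn} contains the two constructions and the proofs of Theorems~\ref{th:main} and~\ref{th:outside}. Theorem~\ref{th:nosym} is proved in Section~\ref{sec:nosym}.

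\subsection{Discussion}

\paragraph{Relation to earlier work.} In the axisymmetric setting the endpoint $\kg^i=0$ is already present in \cite{Helmers}. The new parts of Theorem~\ref{th:main} are the non-coercive endpoint, the necessity and the regularity. The idea of opening necks where the Gaussian rigidity vanishes is also in \cite{Helmers}. Shifting all Gaussian rigidities by the Gauss--Bonnet theorem to obtain a lower bound is a known device, see for example \cite{BGN}. We restore constraints by Almgren's method of volume-fixing variations \cite{Maggi}, and we use Kenmotsu's representation of surfaces of revolution \cite{Kenmotsu}. The compactness needed for Theorem~\ref{th:nosym} is due to Chen and Li \cite{CL}.

\paragraph{What remains open.} Without symmetry we characterize the rigidities for which existence holds for \emph{all} spontaneous curvatures. We do not obtain the finer statement of Theorem~\ref{th:main} for each fixed $(H_0^i)$. In particular, we do not decide whether the finite infimum over $\cS_g$ is always attained when $\kg^i=-2\kh^i$ and $H_0^i=0$ for some $i$.

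\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized curves}

A \emph{generalized curve} is a unit speed curve on an open, possibly unbounded interval, with $\theta\in H^1_\loc$, finite area, $r>0$, and $r\to0$ at both ends. Curves which differ by a vertical translation are identified. A \emph{generalized family} is an at most countable family of generalized curves with phase distributions and finite total area. We write $\cG\supset\cS$ for the set of generalized families satisfying the constraints.

Put $D:=k_1-k_2$. Then
\begin{equation}\label{eq:GB}
4K=H^2-D^2,\qquad k_1^2+k_2^2=H^2-2K=D^2+2K,\qquad K\,dS=-2\pi(\cos\theta)'\,ds .
\end{equation}
The function $\zeta:=re^{\ii\theta}$ satisfies Kenmotsu's equation
\begin{equation}\label{eq:ken}
\zeta'=1+\ii H\zeta,\qquad\text{so that}\qquad |\zeta(s_1)-\zeta(s_0)-(s_1-s_0)|\le\int_{s_0}^{s_1}|H|\,r\,ds .
\end{equation}
The plane curve $\xi:=\zeta\exp(-\ii\int H\,ds)$ has unit speed and $\xi''=-\ii H\xi'$. Conversely, let $\xi$ be a unit speed plane curve which avoids the origin and has curvature $-H$. Then $re^{\ii\theta}:=\xi\overline{\xi'}$ satisfies $r'=\cos\theta$ and \eqref{eq:ken}, so it defines a surface of revolution with mean curvature $H$.

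\begin{lemma}\label{lem:basic}
Generalized curves have the following properties.
\begin{itemize}
\item[(a)] An arc with end radii $r_0,r_1\ge0$ has length at most $r_0+r_1+\frac1{2\pi}\int|H|\,dS$.
\item[(b)] Its area $a$ and its volume $v=\frac12\int r\sin\theta\,dS$ satisfy $|v|\le\omega(a+\pi r_0^2+\pi r_1^2)$. For a whole curve, equality holds only for a round sphere.
\item[(c)] If $H$ or $D$ is in $L^2(dS)$ near an end, then so are $k_1$ and $k_2$, and the end has finite length. Moreover $\cos\theta\to1$ if it is the initial end, and $\cos\theta\to-1$ if it is the final end.
\item[(d)] If $H$ is constant, the curve generates a round sphere.
\end{itemize}
\end{lemma}

Versions of (a) and (c) appear in \cite{CV,Helmers}.

\begin{proof}
Part (a) follows from \eqref{eq:ken}.

(b) Join the ends to the axis by horizontal segments. The area becomes $\hat a=a+\pi r_0^2+\pi r_1^2$. With $R=\sup r$ we have $r|\sin\theta|+\sqrt{R^2-r^2}\,|\cos\theta|\le R$. Since $r$ runs from $0$ to $R$ and back, integration gives
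\[
2|v|\le R\hat a-\tfrac{4\pi}3R^3\le2\omega(\hat a).
\]
Equality forces $|k_2|\equiv1/R$ and $\hat a=4\pi R^2$. The first condition gives two hemispheres joined by a cylinder, and the second excludes the cylinder.

(c) By \eqref{eq:GB}, $|\int K\,dS|\le4\pi$ on every compact arc, so $k_1,k_2\in L^2$ near the end. The length is finite by (a). Suppose that the end is the initial one, at $s=0$. As $K$ is integrable, $\cos\theta$ has a limit there. Since $r\le s$ and $\int r^{-1}\sin^2\theta\,ds<\infty$, the limit is $\pm1$, and $r>0$ fixes the sign. The final end is analogous.

(d) By (c), $\zeta$ solves \eqref{eq:ken} with $\zeta(0)=0$. The unique solution gives a sphere if $H\ne0$, and does not return to the axis if $H=0$.
\end{proof}

In particular $\int K\,dS=4\pi$ on each admissible surface. For $S\in\cS$ with $m$ components,
\begin{equation}\label{eq:shift}
\F(S)=\F_c(S)+4\pi c\,m .
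\end{equation}

We use two kinds of competitors. If $0<v\le\omega(a)$, there is a prolate spheroid of area $a$ and volume $v$, depending continuously on $(a,v)$. Dividing it into $N$ bands shows that $\inf_\cS\F<+\infty$. If $|v|\le\omega(a)$, there is a \emph{pair of spheres} with total area $a$ and total volume $v$, where one sphere may be absent. Indeed, for signed radii $x,y$ on the circle $x^2+y^2=R^2$, the sum $x^3+y^3$ takes every value in $[-R^3,R^3]$.

\subsection{Parametrization by area}

Given a generalized family of total area $A$, use the parameter $t$ with $dt=dS$, and place the components one after another in $[0,A]$. Then $u:=\pi r^2$ satisfies
\begin{equation}\label{eq:area}
\dot u=\cos\theta,\qquad k_1=2\pi r\,\dot\theta\qquad\text{on }\{u>0\}.
\end{equation}
So $u$ is $1$-Lipschitz on $[0,A]$ and vanishes at $0$, at $A$ and between the components. Conversely, let $u\ge0$ be Lipschitz with $u(0)=u(A)=0$, and let $\dot u=\cos\theta$ with $\theta\in H^1_\loc(\{u>0\})$. Then each component of $\{u>0\}$ defines a generalized curve.

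\subsection{Variations}

A \emph{variation} of a family is a field $X=(X_1,X_2)\in H^2_\loc(\{u>0\};\R^2)$ such that $X_1$ and $\dot X_2$ have compact support in $\{u>0\}$. We replace $\gamma$ by $\gamma+\tau X$ and keep $\vfi$. For small $\tau$, the changes of the energy, the phase areas and the volume are smooth in $\tau$, and depend only on the part of the family over these supports.

\begin{lemma}\label{lem:var}
Suppose that the first variation of $\int\lambda_\vfi\,dS+\mu\Vol$ vanishes for all smooth compactly supported $X$, where $\lambda_1,\dots,\lambda_N,\mu\in\R$. Then on each component $\lambda_\vfi$ is constant and $\lambda_\vfi H+\mu=0$. In particular, if $Q:=\Vol/\mathrm{Area}^{3/2}$ is stationary, then $H$ is constant on the whole family.
\end{lemma}

\begin{proof}
The first variation is $2\pi\int\big(\lambda_\vfi(X_1+r\gamma'\cdot X')+\mu r(X_1z'-X_2r')\big)ds$. Hence $(\lambda_\vfi\zeta)'=\lambda_\vfi-\ii\mu\zeta$ in distributions. So $\lambda_\vfi$ is continuous, and \eqref{eq:ken} gives the equation. For the last claim take $\mu=1$ and all $\lambda_i$ equal to $-3\Vol/(2\,\mathrm{Area})$.
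\end{proof}

\section{Existence and regularity of a minimizer}\label{sec:exist}

In this section we fix $c$ such that $(C_c)$ holds, and set
\[
p_i:=2\kh^i+\kg^i-c\ge0,\qquad q_i:=c-\kg^i\ge0,\qquad\text{so that } p_i+q_i=2\kh^i>0 .
\]
We call phase $i$ \emph{conformal} if $p_i=0$. Let $h_i:=0$ for conformal phases and $h_i:=2\kh^iH_0^i/p_i$ otherwise. Since $H_0^i=0$ for conformal phases, \eqref{eq:GB} gives constants $e_i$ such that
\begin{equation}\label{eq:W}
\frac{\kh^i}2(H-H_0^i)^2-q_iK=W_i+e_i,\qquad W_i:=\frac{p_i}4(H-h_i)^2+\frac{q_i}4D^2 .
\end{equation}
For a part $Z$ of a generalized family $S$, put
\[
E(S;Z):=\int_ZW_\vfi\,dS+2\pi\sigma\sum_{J\cap Z}r\ \ge0,
\]
and write $E(S)$ if $Z$ is the whole family. On $\cS$ we have $\F_c=E+\sum_ie_iA_i$. Pieces of spheres and planes of a conformal phase have $E=0$. Our aim is the following.

\begin{prop}\label{prop:exist}
$E$ attains its minimum over $\cG$ at an element of $\cS$. Every minimizer of $E$ in $\cS$ is regular.
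\end{prop}

\subsection{Compactness and lower semicontinuity}

\begin{lemma}\label{lem:comp}
Let $S_n$ be generalized families with phase areas $A_i$ and bounded energy $E$, parametrized by area. There are a subsequence and a generalized family $S$, parametrized by area on a possibly empty open set $\Omega\subset(0,A)$, such that:
\begin{itemize}
\item[(i)] $r_n\to r$ uniformly on $[0,A]$, where $r=0$ outside $\Omega$. Also $e^{\ii\theta_n}\rightharpoonup e^{\ii\theta}$ in $H^1_\loc(\Omega)$ and $\vfi_n\to\vfi$ a.e.\ in $\Omega$.
\item[(ii)] $E(S)\le\liminf E(S_n)$ and $|\Gamma|\le\liminf|\Gamma_n|$.
\item[(iii)] The volume $\frac12\int_{\{\vfi_n=i\}}r_n\sin\theta_n\,dt$ of each phase converges to its volume in $S$.
\item[(iv)] Phase $i$ has area at most $A_i$ in $S$. If $p_i>0$, then $|\{\vfi_n=i,\ r_n\le\delta\}|\le C\delta$ for all $n$ and $\delta$, and the area is exactly $A_i$.
\item[(v)] If $\limsup E(S_n)\le E(S)$, then $\lim_{\delta\to0}\limsup_nE(S_n;\{r_n\le\delta\})=0$.
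\end{itemize}
\end{lemma}

\begin{proof}
A subsequence of $u_n$ converges uniformly to some $u$. Let $\Omega=\{u>0\}$. On a compact interval in $\Omega$ the radii $r_n$ stay away from zero, so $k_2$ and the number of jumps are bounded. Since $W_i\ge\frac18(p_i+q_i)k_1^2-C(1+k_2^2)$, \eqref{eq:area} bounds $\dot\theta_n$ in $L^2$ there. A diagonal argument gives (i), and $\dot u=\cos\theta$ in $\Omega$.

Let $U\Subset\Omega$ be open. The functions $\sqrt{p_{\vfi_n}}(H_n-h_{\vfi_n})$ and $\sqrt{q_{\vfi_n}}D_n$ converge weakly in $L^2(U)$ to their counterparts for $S$. Each jump of $\vfi$ is a limit of jumps of $\vfi_n$. So both terms of $E(\,\cdot\,;U)$ are lower semicontinuous. Letting $U$ exhaust $\Omega$ gives (ii). It also gives (v), because $U$ is disjoint from $\{r_n\le\delta\}$ for small $\delta$ and large $n$. Dominated convergence gives (iii).

If $p_i>0$, the energy bounds $\int_{\{\vfi_n=i\}}|H_n|\,dS$. Summing Lemma~\ref{lem:basic}(a) over the bands of phase $i$ shows that their total length is bounded. As $dS=2\pi r\,ds$, this gives the estimate in (iv). Thus no area of phase $i$ is lost outside $\Omega$.
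\end{proof}

Apply the lemma to a minimizing sequence in $\cG$. The limit may lack some area of the conformal phases. For each of them we add a pair of spheres with the missing area and zero volume, which costs no energy. Hence \emph{$E$ has a minimizer in $\cG$}.

\subsection{Components and interfaces near the axis}

Let $S$ be any minimizer in $\cG$. We call $S$ \emph{degenerate} if the linear map which sends a variation to the first variations of the $N$ phase areas and of the volume is not onto $\R^{N+1}$.

\begin{lemma}\label{lem:deg}
A degenerate minimizer belongs to $\cS$ and is regular.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:var} applies with $(\lambda,\mu)\ne0$. If $\mu=0$, some component has $H\equiv0$, contradicting Lemma~\ref{lem:basic}(d). So $\mu\neq0$, and every component is a round sphere with $H=-\mu/\lambda_i$ for some $i$. There are finitely many components, since the total area is finite.

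On a sphere of area $a$, the function $r(t)=\sqrt{t(a-t)/(\pi a)}$ is strictly concave. Suppose that two bands of this sphere have the same phase, and translate the finitely many jumps between them by a small $\tau$. This preserves the constraints and the bending energy. The interface length is strictly concave in $\tau$, which contradicts minimality. So each sphere has at most $N$ bands.
\end{proof}

From now on $S$ is nondegenerate. Fix $N+1$ variations whose images span $\R^{N+1}$, with supports in $\{r>\delta_0\}$. For a generalized family $S'$, let $\Delta(S')$ be the sum of the absolute errors in the $N+1$ constraints. If $S'$ contains the part $\{r>\delta_0\}$ of $S$ and $\Delta(S')$ is small enough, we can apply these variations to $S'$ and remove the errors, by the inverse function theorem. Therefore
\begin{equation}\label{eq:pen}
E(S)\le E(S')+C\Delta(S').
\end{equation}

\begin{lemma}\label{lem:remove}
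Let $Z\subset\{r\le\delta\}$ be a union of disjoint arcs of $S$, with $\delta$ small. Cut $Z$ at the interfaces, and let $b$ be the sum of the end radii of all the pieces. There is a finite family of single-phase spheres with $E=0$ whose phase areas and volume differ from those of $Z$ by at most $C\delta\,(E(S;Z)+b)$.
\end{lemma}

\begin{proof}
We may assume $\delta b\le1$, since otherwise the empty family will do. Let $a_i$ and $v_i$ be the area and the volume of phase $i$ in $Z$. If $p_i>0$, Lemma~\ref{lem:basic}(a) and $|H|\le C(1+W_i)$ give
\[
a_i\le\delta\Big(2\pi b+\int_{Z\cap\{\vfi=i\}}|H|\,dS\Big)\le C\delta\big(b+E(S;Z)+a_i\big).
\]
We absorb the last term. Since $|v_i|\le\delta a_i$, this phase can be discarded. If $p_i=0$, Lemma~\ref{lem:basic}(b) and the superadditivity of $\omega$ give $|v_i|\le\omega(a_i+\pi\delta b)\le\omega(a_i)+C\delta b$. We then take a pair of spheres of phase $i$ with area $a_i$ and volume within $C\delta b$ of $v_i$.
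\end{proof}

\begin{lemma}\label{lem:finitecomp}
There is a minimizer in $\cG$ with finitely many components.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the components of $S$ contained in $\{r\le\delta\}$. Every other component has area at least $2\pi\delta^2$, so there are finitely many of those. Replace $Z$ by the spheres of Lemma~\ref{lem:remove}, and call the result $S'$. Here $b\le CE(S;Z)$, so for small $\delta$ inequality \eqref{eq:pen} gives
\[
E(S;Z)\le C\Delta(S')\le C'\delta E(S;Z).
\]
Hence $E(S;Z)=\Delta(S')=0$ if $\delta$ is small, and $S'$ is a minimizer.
\end{proof}

\begin{lemma}\label{lem:finiteint}
Each component of $S$ has finitely many interfaces and is admissible.
\end{lemma}

\begin{proof}
Parametrize the component by area, and suppose that jumps accumulate at an end. The reflection $(s,z)\mapsto(-s,-z)$ preserves curvatures and volume, so we may assume that this end is $t=0$. Among the phases which occur in every neighbourhood of $0$, choose $j$ with least $p_j$. Then $p_\vfi\ge p_j$ near $0$, and there are bands $(t_1,t_2)$ of phase $j$ with $t_1>0$ arbitrarily small. Put $\rho=r(t_1)$.

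\emph{Case $p_j=0$.} Let $t_*$ be the first point $t\ge t_1$ with $\cos\theta\ge0$. It exists for small $t_1$, because $r$ later exceeds $\rho$. As $r$ decreases on $[t_1,t_*]$, the arc $Z=(0,t_*]$ lies in $\{r\le\delta\}$ with $\delta=\sqrt{t_1/\pi}$. Also $r(t_*)\le\rho\le CE(S;Z)$.

Replace $Z$ by the spherical cap or flat disc of phase $j$ which matches $r$ and $\theta$ at $t_*$. Since $\cos\theta(t_*)\ge0$, its area is at most $2\pi r(t_*)^2\le C\delta E(S;Z)$. It has no bending energy. Add the spheres of Lemma~\ref{lem:remove}, where again $b\le CE(S;Z)$. The resulting family $S'$ has $\Delta(S')\le C\delta E(S;Z)$.

If $t_*<t_2$, then $S'$ has no interface at $t_*$. If $t_*\ge t_2$, it may have one, but we have removed the two interfaces at $t_1$ and $t_2$, each at least as long. In both cases $E(S')\le E(S)-\frac12E(S;Z)$. Since $E(S;Z)>0$, this contradicts \eqref{eq:pen} for small $t_1$.

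\emph{Case $p_j>0$.} Now $H\in L^2$ near $0$, so $\cos\theta\to1$ by Lemma~\ref{lem:basic}(c). The arc $Z=(0,t_1)$ therefore has area $O(\rho^2)$, and $\int_Z|H|\,dS=o(\rho)$ by the Cauchy--Schwarz inequality. On $Z$ we have $W_\vfi\ge\frac14p_jH^2-C|H|\ge p_jK-C|H|$. By \eqref{eq:GB},
\[
\int_ZW_\vfi\,dS\ge2\pi p_j\big(1-\cos\theta(t_1)\big)-o(\rho).
\]
Replace $Z$ by the matching spherical cap or disc of phase $j$. On it $W_j=p_jK+O(1+|H|)$ and $H=2\sin\theta(t_1)/\rho$, so its energy is $2\pi p_j(1-\cos\theta(t_1))+o(\rho)$. The interface at $t_1$ disappears. Hence $E(S')\le E(S)-2\pi\sigma\rho+o(\rho)$, while $\Delta(S')=O(\rho^2)$. This again contradicts \eqref{eq:pen}.

So there are finitely many jumps. Near each end there is a single phase, which controls $H$ or $D$ in $L^2$. Lemma~\ref{lem:basic}(c) shows that the component is admissible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

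Lemmas~\ref{lem:deg}, \ref{lem:finitecomp} and \ref{lem:finiteint} give a minimizer over $\cG$ which lies in $\cS$. So every minimizer $S$ over $\cS$ also minimizes over $\cG$, and has finitely many interfaces. It remains to prove analyticity when $S$ is nondegenerate. In that case $S$ is stationary for $E+\int\lambda_\vfi\,dS+\mu\Vol$ under all variations, for suitable multipliers.

Near a point of the closure of a band at which $r>0$, write the band as the graph of an $H^2$ function $y(x)$ over its tangent line. The Lagrangian $\mathcal L(x,y,y',y'')$ is analytic, and it is a quadratic polynomial in $y''$ with positive leading coefficient. The Euler--Lagrange equation gives $\mathcal L_{y''}\in W^{1,1}$, so $y\in C^2$ up to the end of the band. Two more iterations give $y\in C^4$. Thus $y$ solves an analytic equation $y''''=f(x,y,y',y'',y''')$, and is analytic up to the end of the band.

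Near a pole, say the initial one, regard $w=\sin\theta$ as a function of $r$. Then
\begin{equation}\label{eq:w}
k_1=w',\qquad k_2=\frac wr,\qquad rH=(rw)',\qquad dS=\frac{2\pi r\,dr}{\sqrt{1-w^2}} .
\end{equation}
Variations with $X_1=0$ produce arbitrary compactly supported variations of $w$. They do not change $\int K\,dS$. Dropping the phase index and absorbing $e_i$ into $\lambda$, we see from \eqref{eq:W} that $w$ is stationary for $\int\big(\frac{\kh}2(H-H_0)^2+\lambda+\frac\mu2rw\big)dS$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\kh(1-w^2)H'=\frac\mu2\,r+w\Big(\lambda-\frac{\kh}2(H-H_0)(D+H_0)\Big).
\end{equation}
Hence $|H'|\le C(1+|H|)(1+|wD|)$. Since $\int|wD|\,dr=\int|k_2D|\,r\,dr<\infty$, Gronwall's lemma shows that $H$ is bounded and has a limit $H(0)$. Substituting $w=rk_2$ and $D=H-2k_2$ in \eqref{eq:EL}, we obtain
\[
H(r)=H(0)+\int_0^rx\,\Psi\big(x^2,H(x),k_2(x)\big)\,dx,\qquad k_2(x)=\int_0^1\tau H(\tau x)\,d\tau ,
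\]
with $\Psi$ holomorphic near $(0,H(0),H(0)/2)$. For small $r_0$, the right-hand side is a contraction on a ball around the constant $H(0)$ in the uniform norm. This holds both among continuous functions on $[0,r_0]$ and among bounded even holomorphic functions on the disc of radius $r_0$. By uniqueness, $H$ and $k_2$ are analytic functions of $r^2$. So is $z$, since $dz/dr=rk_2(1-r^2k_2^2)^{-1/2}$. The surface is therefore analytic across the axis. It is $C^{1,1}$ because $\theta$ is continuous at the interfaces. \qed

\section{Connected and disconnected minimizers}\label{sec:conn}

\subsection{Opening necks}

The next lemma does not require $(C_c)$.

\begin{lemma}\label{lem:glue}
Let $c=\kg^j$ for some $j$, and let $S\in\cS$ be regular. There are connected $S_n\in\cS$ of class $C^{1,1}$ with $\F_c(S_n)\to\F_c(S)$.
\end{lemma}

\begin{proof}
Let $S$ have $m\ge2$ components. List them consecutively, and call the $m-1$ parameter values between them \emph{nodes}.

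\emph{Step 1: the necks.} Define $\xi=\zeta\exp(-\ii\int_0^sH)$ along the whole list. Since $\xi'=\exp(-\ii\int_0^sH)$, this is a $C^{1,1}$ plane curve. It meets the origin only at its ends and at the nodes $s_l$. Fix a smooth function $\chi$ with $\chi(0)=1$ and small support, and put
\[
\xi_\e(s)=\xi(s)+\e\sum_l\chi(s-s_l)\,\ii\,\xi'(s_l),\qquad \e>0 .
\]
Near $s_l$, the component of $\xi_\e$ along $\xi'(s_l)$ vanishes only at $s_l$, and $\xi_\e(s_l)\ne0$. So $\xi_\e$ avoids the origin except at its ends. After reparametrization it defines a connected admissible surface. Away from the nodes, the old components are only translated. As $\e\to0$, the curvature of $\xi_\e$ converges in $L^\infty$, and hence so does the mean curvature. Area and volume converge too.

\emph{Step 2: total area and volume.} There is a deformation $S^\tau$ of the surfaces of $S=S^0$, continuous in $W^{2,\infty}$, such that $Q(S^\tau)-Q(S)$ has the sign of $\tau$. If $H$ is not constant on $S$, this follows from Lemma~\ref{lem:var}. Otherwise $S$ consists of $m\ge2$ equal spheres. For $\tau>0$ we then dilate one of them, which increases $Q$ by the strict convexity of $\omega$. For $\tau<0$ we stretch it into a spheroid of the same area.

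Apply Step 1 to $S^\tau$. The resulting value of $Q$ is continuous in $(\tau,\e)$ up to $\e=0$. By the intermediate value theorem it equals $Q(S)$ along a sequence $(\tau_n,\e_n)\to0$ with $\e_n>0$. After a dilation we obtain connected surfaces $\Sigma_n$ of area $A$ and volume $V$. In the area parameter, $r_n\to r$ uniformly, $H_n\to H$ in $L^2(0,A)$, and $\cos\theta_n\to\cos\theta$ except at the nodes.

\emph{Step 3: the phases.} Regard $\vfi$ as a step function on $[0,A]$. Cut an interval of small length $\eta$ out of a band of phase $j$ and reinsert it at $t=0$, shifting what lies in between. Then exchange the values on intervals of length $\eta/m$ centred at the nodes with those on disjoint subintervals of $(0,\eta)$ of the same length.

The resulting function $\vfi_\eta$ has the correct phase areas and equals $j$ near each node. Its jumps are those of $\vfi$, moved by at most $\eta$, and boundedly many others within $\eta$ of the zeros of $r$. Hence the energy $\F_c$ of the surfaces of $S$ with phase $\vfi_\eta$ tends to $\F_c(S)$ as $\eta\to0$.

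For fixed $\eta$, this energy is the limit of $\F_c(\Sigma_n,\vfi_\eta)$. Indeed, the Gaussian term is absent on the bands containing nodes, and it converges on the others by \eqref{eq:GB}. A diagonal sequence concludes the proof.
\end{proof}

\subsection{Large line tension}

In this and the next subsection we assume $(C_c)$ and use the notation of Section~\ref{sec:exist}.

\begin{lemma}[Closing a band]\label{lem:close}
Let $\e=1/100$, and let $\delta>0$ satisfy $|H_0^i|\delta\le\e$. Consider a band of phase $i$ of an admissible surface, with end radii $\rho_0,\rho_1\in[0,\e\delta]$ and
\[
\int_{\{r\le4\delta\}}H^2r\,ds\le\e^2 .
\]
By a modification inside $\{r\le4\delta\}$, the band can be either deleted or turned into a closed admissible surface of phase $i$. The changes of area and volume, and the increase of $\int W_i\,dS$, are at most $C(\rho_0+\rho_1)$. Here $C$ depends only on $\delta$ and the parameters.
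\end{lemma}

\begin{proof}
Parametrize the band by $s\in[0,\ell]$, and write $\rho=\rho_0$ and $H_0=H_0^i$. For $s\le\min\{\ell,3\delta\}$ we have $r\le\rho+s\le4\delta$. By \eqref{eq:ken} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:flat}
|\zeta(s)-s|\le\rho+\e(\rho+s).
\end{equation}
If $\ell\le3\delta$, this gives $\ell\le2(\rho_0+\rho_1)$, and we delete the band. Let $\ell>3\delta$. We close the initial end, assuming $\rho>0$, by a change in $\{s\le\delta\}$. The other end is treated by reflection.

For $10\rho\le s\le\delta$, \eqref{eq:flat} gives $|\zeta-s|\le s/8$. So this piece has the form \eqref{eq:w} on an interval $[r_0,r_1]$, with $r_0\le12\rho<\delta/4$, $r_1\ge7\delta/8$ and $|w|\le1/8$. We discard the piece $s<10\rho$, which has area $O(\rho^2)$ and nonnegative energy. On $[r_0,\delta/2]$ we solve
\begin{equation}\label{eq:ode}
(r\tilde w)'=r\tilde H,\qquad \tilde H:=H_0+(H-H_0)\Big(\frac{1-\tilde w^2}{1-w^2}\Big)^{1/4},\qquad\tilde w(r_0)=0 .
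\end{equation}
The factor is chosen so that $(\tilde H-H_0)^2d\tilde S=(H-H_0)^2dS$.

Let $\|\cdot\|$ be the norm of $L^2(r\,dr)$ on this interval. As long as $|\tilde w|\le1/2$, we have $|\tilde H|\le2|H|+3|H_0|$, and so $|\tilde w|\le\|\tilde H\|\le5\e$. The solution therefore exists on the whole interval. The identity $rH^2=r(w')^2+(w^2)'+w^2/r$, and the same identity for $\tilde w$, give $\|w/r\|+\|\tilde w/r\|\le C$. The function $d:=r(\tilde w-w)$ satisfies $|d(r_0)|\le2\rho$ and
\[
|d'|\le Cr\,|H-H_0|\,|\tilde w^2-w^2|\le C\,|H-H_0|\,(|w|+|\tilde w|)\,|d| .
\]
The integral of the coefficient of $|d|$ is at most $C\|H-H_0\|\,(\|w/r\|+\|\tilde w/r\|)\le C$. By Gronwall's lemma, $|d|\le C\rho$ and $|d'|\le C\rho|H-H_0|$.

Let $\chi$ be a cut-off function equal to $1$ for $r\le\delta/4$ and to $0$ for $r\ge\delta/2$. Define the new end by $\hat w=0$ on $[0,r_0]$ and $\hat w=w+\chi d/r$ on $[r_0,r_1]$. It is admissible, and area and volume change by $O(\rho)$.

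We estimate the energy using the left-hand side of \eqref{eq:W}. The integral of $(H-H_0)^2$ over the flat disc is $O(\rho^2)$. On $[r_0,\delta/4]$ it is unchanged, by \eqref{eq:ode}. On $[\delta/4,\delta/2]$ it changes by $O(\rho)$, since $\hat w-w=O(\rho)$ in $H^1$ there. Finally, $\int K\,dS$ equals $2\pi(1-\cos\theta(r_1))$ on the new end, which is at least its old value on $[r_0,r_1]$. As $q_i\ge0$, the Gaussian term does not increase.
\end{proof}

\begin{prop}\label{prop:sep}
If $V<\sum_i\omega(A_i)$ and $V\notin\mathcal N$, then for all sufficiently large $\sigma$ no minimizer of $\F_c$ in $\cS$ has an interface.
\end{prop}

\begin{proof}
Suppose that $\sigma_n\to\infty$, and that the corresponding energies $E_n$ have minimizers $S_n\in\cS$ with $\ell_n:=|\Gamma_n|>0$. One pair of spheres for each phase gives a competitor without interfaces. So $E_n(S_n)$ is bounded and $\ell_n\to0$.

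Let $S$ be the limit given by Lemma~\ref{lem:comp}, applied with $\sigma=1$. It has no interfaces. After adding spheres of conformal phases it belongs to $\cG$, so $E_n(S_n)\le E(S)$ by Proposition~\ref{prop:exist}. Parts (iv) and (v) of Lemma~\ref{lem:comp} then give
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\limsup_n\int_{\{r_n\le4\delta,\ p_{\vfi_n}>0\}}H_n^2\,dS=0 .
\end{equation}

Let $v_n^i\to v^i$ be the volumes of the phases. Lemma~\ref{lem:basic}(b) gives $|v_n^i|\le\omega(A_i)+O(\ell_n)$. Since $\sum v^i=V\notin\mathcal N$, there is a phase $j$ such that $|v^j|\ne\omega(A_j)/\sqrt k$ for all integers $k\ge1$. If $j$ is conformal, we retain only that $|v^j|<\omega(A_j)$. If it is not, then $H$ is not constant on phase $j$ of $S$. Otherwise this phase would consist of $k$ equal spheres of total area $A_j$. Lemma~\ref{lem:var} then gives a smooth variation $X(t)$, compactly supported in this phase, along which the ratio $Q$ of this phase has nonzero derivative.

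By \eqref{eq:small} we can fix $\delta$ so that, for large $n$, Lemma~\ref{lem:close} applies to all bands of $S_n$ of non-conformal phases. We also require $r>5\delta$ on the support of $X$, if $X$ was chosen. Close or delete all these bands, and then dilate each non-conformal phase separately to restore its area. The dilation factors are $1+O(\ell_n)$ and $\int|H|\,dS$ is bounded on these phases, so the total cost is $O(\ell_n)$. Replace each conformal phase by a pair of spheres of area $A_i$ and volume $v_n^i+O(\ell_n)$. The new family has no interfaces, the correct phase areas, and volume $V+O(\ell_n)$.

We correct the volume using phase $j$. If $j$ is conformal, we change its pair of spheres, which is possible because $|v^j|<\omega(A_j)$. Otherwise we apply $\tau_nX$ before the dilation. For large $n$ we have $\vfi_n=j$ on the support of $X$, and this part was not modified by the closing. By Lemma~\ref{lem:comp}(i), the derivative of $Q$ in $\tau$ stays away from zero and that of the energy stays bounded, uniformly for large $n$ and small $\tau$. So some $\tau_n=O(\ell_n)$ gives the right volume, at a cost $O(\ell_n)$.

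We have found an element of $\cS$ with energy at most $E_n(S_n)-\sigma_n\ell_n+C\ell_n$. For large $n$ this contradicts minimality.
\end{proof}

\subsection{Nearly spherical vesicles}

\begin{prop}\label{prop:round}
Suppose that $p_i>0$ for all $i$, and fix $\sigma$ and the $A_i$. If $V$ is close enough to $\omega(A)$, every minimizer of $\F_c$ in $\cS$ is connected.
\end{prop}

\begin{proof}
Let $S_n$ be disconnected minimizers for volumes $V_n\to\omega(A)$. Comparison with spheroids bounds their energy. The limit $S$ in Lemma~\ref{lem:comp} has area $A$ and volume $\omega(A)$. By Lemma~\ref{lem:basic}(b) and the strict superadditivity of $\omega$, it is a single round sphere, and $\Omega=(0,A)$.

Give the spheroid of area $A$ and volume $V_n$ the phase function $\vfi(t)$ of $S$. Its radius $\bar r_n$ satisfies $\pi\bar r_n^2\le\min\{t,A-t\}\le2\pi r^2$. By dominated convergence, its energy tends to $E(S)$. Hence Lemma~\ref{lem:comp}(v) applies to $S_n$.

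The nodes of $S_n$ approach $\{0,A\}$, so $S_n$ has a component whose area and maximal radius tend to zero. On it $\int H^2dS\ge4\int K\,dS=16\pi$. Its energy is therefore at least $2\pi\min_ip_i-o(1)$, which contradicts (v).
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:outside}}

\begin{proof}[Proof of Theorem~\ref{th:outside}]
Suppose that $(C_G)$ fails. For some $j$, the number $p:=2\kh^j+\kg^j-G$ then satisfies $p<0$, or $p=0$ and $H_0^j\ne0$. A sphere of phase $j$ with signed radius $\rho$ has
\[
\F_G=4\pi p-8\pi\kh^jH_0^j\rho+2\pi\kh^j(H_0^j)^2\rho^2 .
\]
Fix $a\in(0,A_j)$ with $V<\omega(A-a)$. Take $n$ equal such spheres of total area $a$, oriented so that $H_0^j\rho\ge0$. As $n\to\infty$, their total volume tends to zero and their total energy tends to $-\infty$. A spheroid with $N$ bands carries the remaining areas and volume with bounded energy. So $\F_G$ is unbounded below on regular families. If $G>0$, Lemma~\ref{lem:glue} makes these families connected, and then $\F=\F_G+4\pi G$. In both cases $\inf_\cS\F=-\infty$.

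Now let $(C_G)$ hold with $G>0$. By \eqref{eq:shift}, $\F\ge\F_G+4\pi G$, and for finite energy equality holds exactly for connected families. Proposition~\ref{prop:exist} gives a regular minimizer of $\F_G$, and Lemma~\ref{lem:glue} approximates its energy by connected families. This proves (a). A connected family has an interface because $N\ge2$, so (b) follows from (a) and Proposition~\ref{prop:sep}. Part (c) follows from (a) and Proposition~\ref{prop:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $(C_0)$ holds, existence is Proposition~\ref{prop:exist}. If $(C_0)$ fails, then either $(C_G)$ fails, or $(C_G)$ holds and $G>0$. In both cases Theorem~\ref{th:outside} gives data without a minimizer. Finally, if a minimizer exists, then $(C_G)$ holds, and by Theorem~\ref{th:outside} it also minimizes $\F_G$. It is regular by Proposition~\ref{prop:exist}.
\end{proof}

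\section{Surfaces without symmetry}\label{sec:nosym}

\subsection{Setting and compactness}

Let $M$ be a closed connected Riemann surface. Following \cite{KL,CL}, a map $f:M\to\R^3$ is a \emph{$W^{2,2}$ branched conformal immersion} if, outside a finite set, it is conformal and of class $W^{2,2}_\loc$ with locally bounded logarithm of the conformal factor, and if $\int(1+k_1^2+k_2^2)\,dS<\infty$. Outside the finite set the induced metric $\mathfrak g$ is continuous. Every $C^{1,1}$ immersion has this form in isothermal coordinates. We put $\Vol=\frac13\int f\cdot\nu\,dS$, with signs such that $H=2$ on the unit sphere with outer normal $\nu$.

The perimeter of a Borel set $B\subset M$ is the supremum of $\int_Bd\alpha$ over smooth $1$-forms with $|\alpha|_{\mathfrak g}\le1$ supported outside the finite set. It does not change if we enlarge the finite set or, by mollification, if we admit continuous $W^{1,2}$ forms. We let $|\Gamma|$ be half the sum of the perimeters of the sets $\{\vfi=i\}$.

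The class $\cS_g$ consists of the finite families of triples $(M,f,\vfi)$ with $|\Gamma|<\infty$ which satisfy the constraints and whose genera sum to at most $g$. Branch points contribute positively to the Gauss--Bonnet formula \cite{KL,CL}. So a family with $m$ components satisfies
\begin{equation}\label{eq:GBg}
\int K\,dS\ge4\pi(m-g),
\end{equation}
with equality if it is unbranched and has total genus $g$.

We use the following result of Chen and Li \cite[Theorem 1 and the description of the convergence following it]{CL}. The two-sided bound on the metrics is H\'elein's estimate \cite[Theorem 5.1.1]{Helein}, which is applied in their proof.

\begin{theo}\label{th:CL}
Let $f_n:M_n\to\R^3$ be $W^{2,2}$ branched conformal immersions of fixed genus, whose images contain the origin, with $\int(1+H_n^2)\,dS$ bounded. Along a subsequence the images stay in a fixed ball, and there is a finite, possibly empty family $f:M_\infty\to\R^3$ of such immersions, of no larger total genus, with the following properties. Its area is the limit of the areas. There is a finite set $P\subset M_\infty$, and there are embeddings $\psi_n$ into $M_n$ of open sets exhausting $M_\infty\setminus P$, such that $f_n\circ\psi_n\rightharpoonup f$ in $W^{2,2}_\loc(M_\infty\setminus P)$. The metrics $\mathfrak g_n$ induced by $f_n\circ\psi_n$ are locally uniformly equivalent to $\mathfrak g$.
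\end{theo}

\subsection{Proof of Theorem~\ref{th:nosym}}

\paragraph{Finiteness.} If $(C_G)$ holds, take $c=G$ in \eqref{eq:W} and put $E=\int W_\vfi\,dS+\sigma|\Gamma|$. By \eqref{eq:GBg},
\begin{equation}\label{eq:lower}
\F=E+\sum_ie_iA_i+G\int K\,dS\ \ge\ \sum_ie_iA_i+4\pi G(1-g).
\end{equation}
If $(C_G)$ fails, the $C^{1,1}$ families in the proof of Theorem~\ref{th:outside} belong to $\cS_g$, so the infimum is $-\infty$.

\paragraph{Existence.} Let $\kg^i/\kh^i\in(-2,0]$ for all $i$. Then $G=0$, $p_i>0$ and $q_i\ge0$. Along a minimizing sequence $\int H^2dS$ is bounded. So is the number of components, by \eqref{eq:GBg} and $4K\le H^2$. After passing to a subsequence and translating the components, we apply Theorem~\ref{th:CL} to each of them. We orient the limit so that the $\psi_n$ preserve orientation.

The phases $\vfi_n\circ\psi_n$ are bounded in $BV_\loc(M_\infty\setminus P)$, so we may assume that they converge a.e.\ to some $\vfi$. We may also assume that the differentials of $f_n\circ\psi_n$ converge a.e.; they are locally bounded. Since no area is lost and the images are bounded, the phase areas and the volume pass to the limit.

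In an orthonormal frame, the shape operator $B_n$ is linear in the second derivatives of $f_n\circ\psi_n$, with locally bounded coefficients which converge a.e. Also $D_n^2=2|B_n^\circ|^2$, where $B_n^\circ$ is the trace-free part. Hence, in local charts,
\[
\sqrt{p_{\vfi_n}}\,(H_n-h_{\vfi_n})(\det\mathfrak g_n)^{1/4}\qquad\text{and}\qquad\sqrt{q_{\vfi_n}}\,B_n^\circ\,(\det\mathfrak g_n)^{1/4}
\]
converge weakly in $L^2_\loc$ to the same expressions for $(f,\vfi)$. As $W_i\ge0$, the bending energy is lower semicontinuous.

Let $\alpha$ be a smooth form compactly supported in $M_\infty\setminus P$, with $|\alpha|_{\mathfrak g}\le1$. The forms $\alpha_n=\alpha/\max\{1,|\alpha|_{\mathfrak g_n}\}$ are bounded in $W^{1,2}$ and converge a.e.\ to $\alpha$. So $\int_{\{\vfi_n\circ\psi_n=i\}}d\alpha_n\to\int_{\{\vfi=i\}}d\alpha$, and the perimeters are lower semicontinuous. The limit is therefore a minimizer.

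\paragraph{Non-existence.} Suppose that some $\kg^i/\kh^i\notin(-2,0]$. If $\kg^j+2\kh^j\le G$ for some $j$, then $(C_G)$ fails for $H_0^j\ne0$, and the infimum is $-\infty$. Otherwise $G>0$, and $p_i>0$ for all $i$ with $c=G$. Choose the $H_0^i$ so that all $h_i=2$. Take $m=N+g+2$ single-phase unit spheres, with every phase present, and let $A_i$ and $V$ be their phase areas and volume. Let $\sigma>0$ be arbitrary.

Inequality \eqref{eq:lower} is strict on $\cS_g$. For disconnected families this follows from \eqref{eq:GBg}, and connected ones have $E\ge\sigma|\Gamma|>0$. It remains to show that its right-hand side is the infimum.

Centre the $k$-th sphere at $(k,0,0)$ for even $k$ and at $(k,\sqrt3,0)$ for odd $k$. It then touches the spheres $k+1$ and $k+2$. Join $k$ to $k+1$ for all $k<m$, and $k$ to $k+2$ for $1\le k\le g$, by the neck of Step 1 of Lemma~\ref{lem:glue}. This neck alters only two small caps, and changes the distance of the two centres by $o(1)$. As all necks are congruent, a dilation of the set of centres accounts for that change. We obtain a connected $C^{1,1}$ immersed surface of genus $g$, with $H\to2$ uniformly as $\e\to0$.

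The last sphere carries only one neck. Dilating or stretching it as in Step 2 of Lemma~\ref{lem:glue}, and then rescaling, gives area $A$ and volume $V$. Assign a phase with $q_j=0$ to fixed small neighbourhoods of the waists of the necks, and restore the phase areas by changing the phase on finitely many small discs. Outside these neighbourhoods $D\to0$ uniformly. Letting first $\e\to0$ and then shrinking the neighbourhoods, we get $E\to0$, while $\int K\,dS=4\pi(1-g)$. So the infimum is the right-hand side of \eqref{eq:lower}, and it is not attained. \qed

\begin{thebibliography}{99}

\bibitem{BGN} J.~W. Barrett, H. Garcke and R. N\"urnberg, Gradient flow dynamics of two-phase biomembranes: sharp interface variational formulation and finite element approximation, \emph{SMAI J. Comput. Math.} 4 (2018), 151--195.

\bibitem{BLS} K. Brazda, L. Lussardi and U. Stefanelli, Existence of varifold minimizers for the multiphase Canham--Helfrich functional, \emph{Calc. Var. Partial Differential Equations} 59 (2020), article 93.

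\bibitem{CL} J. Chen and Y. Li, Bubble tree of branched conformal mappings and applications to the Willmore functional, \emph{Amer. J. Math.} 136 (2014), 1107--1154; arXiv:1112.1818.

\bibitem{CMV} R. Choksi, M. Morandotti and M. Veneroni, Global minimizers for axisymmetric multiphase membranes, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 1014--1029; arXiv:1204.6673.

\bibitem{CV} R. Choksi and M. Veneroni, Global minimizers for the doubly-constrained Helfrich energy: the axisymmetric case, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 337--366.

\bibitem{Eichmann} S. Eichmann, Lower semicontinuity for the Helfrich problem, \emph{Ann. Global Anal. Geom.} 58 (2020), 147--175.

\bibitem{Helein} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Helmers} M. Helmers, Convergence of an approximation for rotationally symmetric two-phase lipid bilayer membranes, \emph{Q. J. Math.} 66 (2015), 143--170.

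\bibitem{JL} F. J\"ulicher and R. Lipowsky, Shape transformations of vesicles with intramembrane domains, \emph{Phys. Rev. E} 53 (1996), 2670--2683.

\bibitem{Kenmotsu} K. Kenmotsu, Surfaces of revolution with prescribed mean curvature, \emph{T\^ohoku Math. J.} 32 (1980), 147--153.

\bibitem{KL} E. Kuwert and Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012), 313--340.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Metsch} J.-H. Metsch, Axially symmetric Willmore minimizers with prescribed isoperimetric ratio, arXiv:2303.15775.

\bibitem{MS} A. Mondino and C. Scharrer, Existence and regularity of spheres minimising the Canham--Helfrich energy, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 1455--1485.

\end{thebibliography}

\end{document}
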